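# Side-Information Scalable Source Coding Has No Computable Solution

Claude

*Autonomous unpublished manuscript*

**Abstract.** In side-information scalable source coding, a receiver with good side information decodes from a first message, and a receiver with degraded side information decodes from that message and a refinement. The rate-distortion (RD) region has been open since Tian and Diggavi posed the problem, although the opposite decoding order and the single-message problem both have single-letter solutions. We prove that the region has no computable characterisation. No algorithm approximates the least achievable value of $2R_1+R_2$ to within any fixed number of bits, even when the source is uniform, the first receiver decodes losslessly, and the second has no side information. In contrast, we give a single-letter region whenever the second receiver wants a function of the source losslessly, for any distortion function at the first receiver and for less noisy side information. With any number of stages and degraded side information, exactly one decoding order has a computable RD region.

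## I. Introduction

Wyner and Ziv [1] found the rate needed to describe a source to a receiver with side information. Heegard and Berger [2] solved the problem with two receivers, provided that one receiver's side information is a degraded version of the other's. The description can also be sent in two stages, so that one receiver stops early. When the receiver with the worse side information stops first, the RD region is due to Steinberg and Merhav [3], and to Tian and Diggavi [4] for any number of stages. The opposite order, in which the better informed receiver stops first, is called *side-information scalable* coding [5]. It is the subject of this paper.

The best achievability bound for degraded side information is that of Tian and Diggavi [5]; see also [6]. They proved it tight when either receiver recovers the whole source, when the receivers recover nested functions of the source, and in the quadratic Gaussian case. Timo, Oechtering and Wigger [7] extended the result on nested functions to conditionally less noisy side information, and noted that no computable expression for the general region was known. Benammar and Zaidi [8] solved a model in which both receivers recover a common component of the source.

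In this paper, we show that no such expression exists. A Turing machine can be converted into a memoryless source whose RD region reveals whether the machine halts. This rules out every computable characterisation in the sense of Csiszár and Körner [9], and in particular every single-letter or finite-letter formula with computable cardinality bounds. We also show that the obstruction needs the second receiver to have a choice of reconstructions. If that receiver must recover a given function of the source, then Tian and Diggavi's bound is tight.

Uncomputability is known for channels with memory [10], and undecidability for network coding over arbitrary networks [11]. Here the network is fixed, the source is i.i.d., and the side information is degraded. Recent counterexamples to Marton's bound [12] refute one formula, whereas our result concerns all computable ones. The proof uses two deep results: the undecidability of subgroup tests, due to Bowen, Chapman, Lubotzky and Vidick [13], [14] and building on $\mathrm{MIP}^*=\mathrm{RE}$ [15]; and the proof of Marton's polynomial Freiman–Ruzsa conjecture by Gowers, Green, Manners and Tao [16]. The main new step is a converse that extracts permutations of the source letters from any nearly optimal code.

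*Paper Outline:* Section II gives two lemmas. Section III defines the problem and states the results. Section IV constructs the source and proves the main theorem. Section V treats more stages. The longer proofs are in the appendices.

*Notation:* Random variables are finite and logarithms are binary. Boldface denotes an $n$-tuple, and $X\leftrightarrow Y\leftrightarrow Z$ denotes a Markov chain. We write $\langle\cdot,\cdot\rangle$ for the standard inner product over $\mathbb F_2$, and $\oplus$ for the symmetric difference, or *sum*, of sets.

## II. Two Lemmas

### A. Tests for Permutations

A *test* consists of a finite set $\mathcal S$ of generators, a finite set $\mathcal K$ of words over $\mathcal A=\mathcal S\cup\mathcal S^{-1}$, and a family $\mathcal D$ of subsets of $\mathcal K$. An *action* on a non-empty finite set assigns a permutation $\sigma_s$ to each generator $s$. We put $\sigma_{s^{-1}}=\sigma_s^{-1}$, and $\sigma_w$ applies the symbols of the word $w$ from left to right. A point $x$ *passes* if $\{w\in\mathcal K:\sigma_wx=x\}\in\mathcal D$.

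**Theorem 1** ([13], [14]). *An algorithm converts any Turing machine into a test and a rational $\gamma\in(0,1]$ such that:*

*(i) if the machine halts, then every point passes in some action;*

*(ii) if it does not halt, then at least a fraction $\gamma$ of the points fail in every action.*

This is [13, Thms. 7.3 and 7.4 and their corollary], where Theorem 7.4 is proved in [14]. The tests in [13] check one of several conditions, chosen at random. We have taken their conjunction, which preserves (i) and (ii). The following normal form is proved in Appendix A.

**Lemma 2.** *In Theorem 1 we may assume that $\mathcal D\ne\emptyset$, that each word is non-empty and involves no generator twice (counting $s^{-1}$ as $s$), and that in (i) no $\sigma_s$ has a fixed point.*

### B. Bilinear Forms of Spread Vectors

A random vector is *$\alpha$-spread* in an affine space over $\mathbb F_2$ if it takes values there and each affine subspace of codimension $c$ has probability at most $2^{-\alpha c}$.

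**Lemma 3.** *For each rational $\alpha\in(0,1]$ one can compute an integer $\Gamma$ with the following property. Let $u$ and $v$ be independent and $\alpha$-spread in $u_0+U$ and $v_0+V$. Let $\beta$ be a bilinear form whose restriction to $U\times V$ has rank $r$. Then*
$$\big|\mathbb E\,f_1(u)f_2(v)(-1)^{\beta(u,v)}\big|\le2^{\Gamma-r/\Gamma}$$
*for all functions $f_1,f_2$ with values in $[-1,1]$.*

This is a form of the approximate duality that Ben-Sasson and Zewi [17] derived from the polynomial Freiman–Ruzsa conjecture. Appendix B gives a proof.

## III. The Scalable Problem

### A. Operational Definition of the RD Region

Let $(\boldsymbol X,\boldsymbol Y_1,\boldsymbol Y_2)$ be $n$ i.i.d. copies of $(X,Y_1,Y_2)$. An $n$-block code maps $\boldsymbol X$ to messages $(M_1,M_2)\in\mathcal M_1\times\mathcal M_2$. Receivers 1 and 2 output
$$\hat{\boldsymbol X}_1=g_1(M_1,\boldsymbol Y_1),\qquad \hat{\boldsymbol X}_2=g_2(M_1,M_2,\boldsymbol Y_2).$$
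The distortion functions are $\delta_j:\mathcal X\times\hat{\mathcal X}_j\to[0,\infty)$, and each source letter has a reconstruction of distortion zero.

**Definition 1.** The *RD region* $\mathcal R(D_1,D_2)$ consists of the pairs $(R_1,R_2)$ such that, for every $\epsilon>0$, some code satisfies
$$\frac1n\log|\mathcal M_j|\le R_j+\epsilon,\qquad \frac1n\sum_{i=1}^n\mathbb E\,\delta_j(X_i,\hat X_{j,i})\le D_j+\epsilon,\qquad j=1,2.$$

The side information is *degraded* if $X\leftrightarrow Y_1\leftrightarrow Y_2$. More generally, $Y_1$ is *less noisy* than $Y_2$ if $I(W;Y_1)\ge I(W;Y_2)$ whenever $W\leftrightarrow X\leftrightarrow(Y_1,Y_2)$. A distortion function is *deterministic* if it is the Hamming distortion between $\psi(X)$ and the reconstruction, for some map $\psi$.

An *instance* is a source and two distortion functions, all given by tables of rational numbers. We put
$$R^*=\min\{2R_1+R_2:(R_1,R_2)\in\mathcal R(0,0)\}.$$
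A computable characterisation of the region would let us compute $R^*$ to any accuracy.

### B. Existing Results

Let $\mathcal R_{\rm in}(D_1,D_2)$ be the set of non-negative pairs satisfying
$$R_1\ge I(X;A,C|Y_1),\qquad R_1+R_2\ge I(X;B,C|Y_2)+I(X;A|C,Y_1)\tag{1}$$
for some $(A,B,C)\leftrightarrow X\leftrightarrow(Y_1,Y_2)$ and maps with
$$\mathbb E\,\delta_1(X,\phi_1(A,C,Y_1))\le D_1,\qquad \mathbb E\,\delta_2(X,\phi_2(B,C,Y_2))\le D_2.$$
By the support lemma, $|\mathcal X|+3$ values suffice for $C$, and $|\mathcal X|(|\mathcal X|+3)+1$ values suffice for each of $A$ and $B$.

**Lemma 4** (Achievability [5, Thm. 1, Cor. 1]). *If $Y_1$ is less noisy than $Y_2$, then $\mathcal R_{\rm in}(D_1,D_2)\subseteq\mathcal R(D_1,D_2)$.*

For degraded side information, the least $R_1$ in the region is the Wyner–Ziv function and the least $R_1+R_2$ is the Heegard–Berger function. Both are computable. The open question concerns the boundary between these two extremes.

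### C. New Results

The next theorem is our main result. It is proved in Section IV.

**Theorem 5.** *An algorithm converts any Turing machine and positive integer $\Delta$ into an instance and integers $r_1,r_2$ such that the following is true.*

*(i) $X$ is a uniform binary string, $Y_1$ is a substring of $X$, and $Y_2$ is constant. The function $\delta_1$ is deterministic, with $r_1=H(\psi(X)|Y_1)$, and $\delta_2$ takes values in $\{0,1\}$.*

*(ii) If the machine halts, then $(r_1,r_2)\in\mathcal R(0,0)$.*

*(iii) If the machine does not halt, then $R^*\ge2r_1+r_2+\Delta$.*

*Hence no algorithm approximates $R^*$ to within any fixed additive constant, even for degraded side information.*

**Corollary 5.1.** *Fix $\Delta>0$ and consider instances with degraded side information.*

*(i) No algorithm can list valid lower bounds on $R^*$ that come within $\Delta$ of $R^*$ on every instance.*

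*(ii) Let $m$ be any computable function of the instance. On some instance, the normalised $m$-letter extension of (1) overestimates $R^*$ by more than $\Delta$.*

*Proof:* Apply Theorem 5 with a gap larger than $\Delta$. The list in (i) would let us recognise the machines that do not halt. The bound in (ii) is computable, since it minimises a computable continuous function over finitely many rational polytopes. ∎

We next give the positive result. Its converse is proved in Appendix C, using the telescoping step of [7, Lem. 1].

**Lemma 6** (Converse). *If $\delta_2$ is deterministic, then $\mathcal R(D_1,0)\subseteq\mathcal R_{\rm in}(D_1,0)$ for arbitrary side information, and one may take $B=\psi(X)$.*

**Theorem 7.** *Let $\delta_1$ be arbitrary, let $\delta_2$ be deterministic with $\tilde X=\psi(X)$, and let $Y_1$ be less noisy than $Y_2$. Then $\mathcal R(D_1,0)$ is the set of non-negative pairs satisfying*
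$$R_1\ge I(X;A,C|Y_1),\qquad R_1+R_2\ge H(\tilde X|Y_2)+I(X;C|\tilde X,Y_2)+I(X;A|C,Y_1)$$
*for some $(A,C)\leftrightarrow X\leftrightarrow(Y_1,Y_2)$ and $\phi_1$ with $\mathbb E\,\delta_1(X,\phi_1(A,C,Y_1))\le D_1$.*

*Proof:* Combine Lemmas 4 and 6. ∎

The next example shows what changes when Receiver 2 has a choice. It is elementary, and Appendix D gives the details.

**Example 1.** Let $X=(Y,Y',G)$ consist of three independent uniform $h$-bit strings. Let $Y_1=Y$, let $Y_2$ be constant, and let Receiver 1 want $Y'$. Receiver 2 may output any $(G,Q,b)$ such that $Q$ is an $h$-bit string and
$$b=\Phi(\{Y,Y'\},\{G,Q\}),$$
where $\Phi$ is a fixed Boolean function of two unordered pairs. At rate $h$, the first message can describe a matching of the letters in which matched letters $i,i'$ have $Y'_i=Y_{i'}$ and $Y'_{i'}=Y_i$. Receiver 2 chooses $Q_i=G_{i'}$ and $Q_{i'}=G_i$, which makes $b_i=b_{i'}$. Thus $(h,h+\frac12)$ is achievable. For a suitable $\Phi$, however, (1) requires $R_2\ge h+1-o(1)$ when $R_1=h$ and $h\to\infty$.

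**Remark 1.**

(i) Unlike the earlier results in [5], [7], [8], Theorem 7 assumes no relation between the two demands.

(ii) The alphabets in Theorem 5 are very large and depend on the machine. The theorem makes no claim about any one fixed alphabet.

(iii) Making two repetitions succeed together, as in Example 1, is an idea from counterexamples in the parallel repetition of games [18].

## IV. A Source That Tests Permutations

We extend Example 1 so that a good code must choose one permutation of the letters for each generator, and saves further bits at the points that pass the test. Fix a test as in Lemma 2, put $d=|\mathcal S|$, and let $k\ge2$ be an integer. Appendix E specifies $k$ as a computable function of the test and $\gamma$.

### A. Labels, Strands and Circuits

There are $k$ *matching layers* for each generator, and five *path layers* $(w,0),\dots,(w,4)$ for each word $w\in\mathcal K$. Number all layers $1,\dots,\ell$ in any order.

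A *label* gives each word $w=a_1\cdots a_L$ colours $c_0,\dots,c_L\in\{0,1,2,3\}$, subject to two rules:

- either $c_0=c_L=0$, or $c_0$ and $c_L$ are distinct and non-zero;
- the set of words with $c_0=0$ belongs to $\mathcal D$.

The set $\mathcal T$ of labels is non-empty. Each label determines the following subsets of $\mathcal A$, called *strands*:

- $\{s\}$ and $\{s^{-1}\}$, in every matching layer of $s$;
- $\{a_i^{-1},a_{i+1}\}$ in layer $(w,c_i)$, for $0<i<L$;
- if $c_0\ne0$, the strand $\{a_1\}$ in layer $(w,c_0)$ and $\{a_L^{-1}\}$ in layer $(w,c_L)$;
- if $c_0=0$, the strand $\{a_L^{-1},a_1\}$ in layer $(w,0)$ and $\{a_1\}$ in layer $(w,4)$.

Strands in one layer are disjoint, by Lemma 2. Put
$$\kappa=2kd+\sum_{w\in\mathcal K}(|w|+1),\qquad \zeta=kd+|\mathcal K|.$$
Every label has exactly $\kappa$ strands.

Now give a label to each of $n$ points. A *port* is a pair $(x,a)$, where $x$ is a point and $a\in\mathcal A$ is its *direction*. We regard the strands of the label at $x$ as sets of ports at $x$. An action joins $(x,a)$ and $(\sigma_ax,a^{-1})$ into a *pair*. A *circuit* of layer $j$ is a minimal non-empty set of ports that is both a union of pairs and a union of layer-$j$ strands. Distinct circuits of a layer are disjoint.

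**Lemma 8.** *(i) If the machine halts, then some action, with no $\sigma_s$ having a fixed point, has a labelling with $\zeta n$ circuits in total.*

*(ii) If it does not halt, then every action and labelling has at most $(|\mathcal K|-\gamma/2)n$ circuits in the path layers.*

The proof is in Appendix D.

### B. The Source and the Distortion Functions

Put $\eta=k^{-6}$ and $\alpha=\eta/\sum_{j=1}^{\ell}\eta^{-j}$, and take $\Gamma$ from Lemma 3. Choose a multiple $h$ of three such that
$$\eta h\ge\log(3h\eta^{-\ell}),\qquad \eta h\ge\kappa+\log|\mathcal T|,\qquad h\ge\Gamma(\kappa+\Gamma).\tag{2}$$
Put $N_j=h\eta^{-j}$. We need maps $\nu_j:\mathbb F_2^h\to\mathbb F_2^{N_j}$ that are subspace evasive (cf. [19]):

**(E)** An affine subspace of dimension at most $N_j-2h$ contains $\nu_j(z)$ for at most $3N_j$ values of $z$.

A random map has this property with positive probability. Indeed, there are at most $2^{2h(N_j+1)}$ affine subspaces of codimension $2h$, and each fails with probability at most $2^{3N_jh}2^{-6N_jh}$. The maps can therefore be found by exhaustive search.

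Put $\lambda(s)=\frac13$ and $\lambda(s^{-1})=\frac23$ for $s\in\mathcal S$. The source is $X=(Z,G)$, with all bits independent and uniform. Here $Z=(Z_a)_{a\in\mathcal A}$ consists of $h$-bit *slots*, and $G=(G_a)_{a\in\mathcal A}$, where $G_a$ has $(1-\lambda(a))h$ bits.

The *name* of $Z_s$ is its first $h/3$ bits, and the name of $Z_{s^{-1}}$ is its last $2h/3$ bits. Let $Y$ be the tuple of these names. Both $Y$ and $G$ have $dh$ bits. Receiver 1 has $Y_1=Y$ and wants $Z$, so that $H(Z|Y)=dh$.

Receiver 2 has no side information. It outputs a label $t$, an $h$-bit *probe* $Q_a$ for each $a\in\mathcal A$, and a *check bit* $b_\pi$ for each strand $\pi$ of $t$. The name of $Q_a$ consists of the positions that are not in the name of $Z_a$. The distortion $\delta_2$ is zero if each $Q_a$ has name $G_a$ and, for every layer $j$ and every strand $\pi$ in that layer,
$$b_\pi=\sum_{a\in\pi}\langle\nu_j(Z_a),\nu_j(Q_a)\rangle .\tag{3}$$
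Otherwise it is one.

### C. Achievability and Converse

Each circuit saves one check bit. The next lemma is proved in Appendix D.

**Lemma 9** (Achievability). *If the machine halts, then $(dh,\ dh+\kappa-\zeta)\in\mathcal R(0,0)$.*

For the converse, consider two maps. The first completes the names $\boldsymbol Y$ to slots $\boldsymbol Z$. The second takes $\boldsymbol G$ to a reconstruction for Receiver 2. Let $\omega_n$ be the largest probability, over such maps, that this reconstruction has distortion zero in all $n$ letters with respect to the completed slots and $\boldsymbol G$. The next lemma is the core of the paper, and it is proved in Appendix E.

**Lemma 10.** *If the machine does not halt, then $\omega_n\le4\cdot2^{-(\kappa-\zeta+\gamma/4)n}$ for every $n$.*

**Lemma 11** (Converse). *If the machine does not halt, then $R^*\ge3dh+\kappa-\zeta+\gamma/4$.*

*Proof:* Take $(R_1,R_2)\in\mathcal R(0,0)$ and a code with slack $\epsilon\le1/16$. By concatenation, $n$ may be taken arbitrarily large. With probability at least $1/2$, each receiver has at most $\sqrt\epsilon\,n$ letters of non-zero distortion. Append the positions and corrections of these letters to the respective messages. The new code has no distortion at all with probability at least $1/2$. Its rates satisfy $R_j'\le R_j+\epsilon'$, where $\epsilon'\to0$ as $\epsilon\to0$.

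Fix a first message $m_1$. Given $(\boldsymbol Y,\boldsymbol G)$, the event $\boldsymbol Z=g_1(m_1,\boldsymbol Y)$ has probability at most $2^{-dhn}$. Sort the reconstructions $g_2(m_1,m_2)$ into lists according to the names of their probes. The list belonging to $\boldsymbol G$ has mean length at most $\mu=2^{n(R_2'-dh)}$.

The $i$-th entry of this list is a function of $\boldsymbol G$. It therefore has zero distortion with respect to $(g_1(m_1,\boldsymbol Y),\boldsymbol G)$ with probability at most $\omega_n$. For any $\tau>0$, some entry does so with probability at most $\mu/\tau+\tau\omega_n$, by Markov's inequality and the union bound. Choosing $\tau=\sqrt{\mu/\omega_n}$ and summing over $m_1$ gives
$$\tfrac12\le2^{n(R_1'-dh)}\cdot2\sqrt{\mu\,\omega_n}.$$
By Lemma 10, $2R_1'+R_2'\ge3dh+\kappa-\zeta+\gamma/4-6/n$. Let $n\to\infty$ and $\epsilon\to0$. ∎

*Proof of Theorem 5:* Group $m=\lceil4\Delta/\gamma\rceil$ independent source letters into one, and let each distortion be the maximum over the group. This multiplies $\mathcal R(0,0)$ by $m$. Apply Lemmas 9 and 11 with $r_1=mdh$ and $r_2=m(dh+\kappa-\zeta)$. Every step of the construction is effective. ∎

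## V. Successive Refinement with More Stages

Consider $m\ge2$ stages, where Receiver $i$ obtains $M_1,\dots,M_i$ and $\boldsymbol Y_i$. Fix a permutation $\rho$ of the receivers and suppose that $X\leftrightarrow Y_{\rho(1)}\leftrightarrow\cdots\leftrightarrow Y_{\rho(m)}$.

**Theorem 12.** *The RD region has a computable characterisation for all such sources if and only if $\rho=(m,m-1,\dots,1)$.*

*Proof:* For this order, a single-letter region is given in [4, Thm. 1]. In any other order, some receiver $i$ precedes a receiver $i'>i$ in the Markov chain. Take an instance from Theorem 5. Give its side information to $i$ and to the receivers preceding $i$ in the chain, and give the others none. Assign $\delta_1$ to $i$, assign $\delta_2$ to $i'$, and assign the zero function to the rest. At zero distortion, the minimum of $2\sum_{j\le i}R_j+\sum_{j>i}R_j$ is then $R^*$. ∎

## Appendix A: Proof of Lemma 2

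The empty word fixes every point, so it can be deleted after adjusting $\mathcal D$. If $\mathcal D=\emptyset$, the machine does not halt. We then use instead $\mathcal K=\{s,s^{-1}\}$ and $\mathcal D=\{\{s\}\}$, which no point passes.

Replace each generator $s$ by a product $s's''$ of two new generators. Any action of the new generators gives an action of the old ones, so (ii) persists. For (i), double the set of points and put
$$\sigma_{s'}(x,i)=(\sigma_sx,1-i),\qquad \sigma_{s''}(x,i)=(x,1-i).$$
These permutations have no fixed points.

Finally, replace each occurrence of a generator $s$ in a word by a fresh generator $\tilde s$. Add the word $\tilde ss^{-1}$, and require that it fix every passing point. Property (i) persists with $\sigma_{\tilde s}=\sigma_s$. Suppose that a fraction $\gamma'$ of the points fail the new test. Then each $\sigma_{\tilde s}$ differs from $\sigma_s$ on at most that fraction. By the union bound along each word, at most a fraction $(1+\sum_w|w|)\gamma'$ fail the previous test. So (ii) holds with $\gamma$ divided by $1+\sum_w|w|$. ∎

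## Appendix B: Proof of Lemma 3

We use two results on non-empty sets $E\subseteq\mathbb F_2^r$, for $\Lambda\ge2$.

- If $a+b=a'+b'$ has at least $|E|^3/\Lambda$ solutions in $E$, then some $E'\subseteq E$ has $|E'|\ge\Lambda^{-O(1)}|E|$ and $|E'+E'|\le\Lambda^{O(1)}|E'|$. This is the Balog–Szemerédi–Gowers theorem [20].
- If $|E+E|\le\Lambda|E|$, then $2\Lambda^{12}$ cosets of some subspace of size at most $|E|$ cover $E$ [16, Thm. 1.2].

We first follow the flattening argument of Bourgain and Gamburd [21]. Let $\mu$ be a distribution on $\mathbb F_2^r$, put $m=\|\mu\|_2^2$, and suppose that $\|\mu*\mu\|_2\ge\sqrt m/\Lambda$. Put $\tau=8\Lambda$. The part of $\mu$ where $\mu>\tau m$ has $\ell^1$ norm at most $1/\tau$. The part where $\mu<m/\tau^2$ has $\ell^2$ norm at most $\sqrt m/\tau$. By Young's inequality, the remaining part $\mu_0$ satisfies $\|\mu_0*\mu_0\|_2\ge\sqrt m/(2\Lambda)$.

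The support $E$ of $\mu_0$ thus has $|E|\le\tau^2/m$ and at least $\Lambda^{-O(1)}m^{-3}$ solutions of $a+b=a'+b'$. In particular, $|E|\ge\Lambda^{-O(1)}/m$. The two results above give an absolute integer $c$ and an affine subspace $H$ with
$$|H|\le\Lambda^c/m,\qquad \mu(H)\ge\Lambda^{-c}.$$

Let $r\ge7c/\alpha$ and $\Lambda=2^{\alpha r/(7c)}$. If $m\ge2^{-2r/3}$, then $H$ has codimension greater than $r/7$, so $\mu$ is not $\alpha$-spread. Convolution preserves spreadness and does not increase the $\ell^2$ norm. For an $\alpha$-spread $\mu$, each doubling therefore divides the norm by at least $\Lambda$ until its square is below $2^{-2r/3}$. Hence
$$\|\mu^{*q}\|_2^2\le2^{-2r/3},\qquad q=2^{\lceil3c/\alpha\rceil}.\tag{4}$$

Now absorb the translations $u_0,v_0$ into $f_1,f_2$, and factor out the two kernels of $\beta$, replacing $f_1,f_2$ by conditional expectations. We may thus assume that $u$ and $v$ are $\alpha$-spread in $\mathbb F_2^r$ and that $\beta$ is the inner product. Let $\bar u$ and $\bar v$ be sums of $q$ independent copies of $u$ and $v$. Then
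$$\big|\mathbb E\,f_1(u)f_2(v)(-1)^{\langle u,v\rangle}\big|^{q^2}\overset{(a)}{\le}\mathbb E(-1)^{\langle\bar u,\bar v\rangle}\overset{(b)}{\le}2^{r/2}\,2^{-2r/3},$$
where (a) applies Jensen's inequality once in each variable, with $q$ even, and (b) uses (4) and the norm $2^{r/2}$ of the Hadamard matrix. The integer $\Gamma=6q^2+\lceil7c/\alpha\rceil$ works, the bound being trivial for $r<7c/\alpha$. ∎

## Appendix C: Proof of Lemma 6

Take a code with slack $\epsilon$, and put $V=(\tilde X,Y_2)$ with $\tilde X=\psi(X)$. Define
$$C_i=(M_1,V^{i-1},Y_{1,i+1}^n),\qquad A_i=Y_{1,1}^{i-1}.$$
Then $(A_i,C_i)\leftrightarrow X_i\leftrightarrow(Y_{1,i},Y_{2,i})$, and $\hat X_{1,i}$ is a function of $(A_i,C_i,Y_{1,i})$. We have
$$\begin{aligned}n(R_1+\epsilon)\ge I(\boldsymbol X;M_1|\boldsymbol Y_1)&=\sum_iI(X_i;M_1,X^{i-1},Y_{1,1}^{i-1},Y_{1,i+1}^n|Y_{1,i})\\&\ge\sum_iI(X_i;A_i,C_i|Y_{1,i}),\end{aligned}\tag{5}$$
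because $V^{i-1}$ is generated from $(X^{i-1},Y_{1,1}^{i-1})$ by independent noise. Moreover,
$$\begin{aligned}
n(R_1+R_2+2\epsilon)&\overset{(a)}{\ge}I(\boldsymbol X;M_1|\boldsymbol Y_2)+H(\tilde{\boldsymbol X}|M_1,\boldsymbol Y_2)-n\epsilon'\\
&\overset{(b)}{=}I(\boldsymbol X;M_1|\boldsymbol Y_1)+I(M_1;\boldsymbol Y_1)-I(M_1;\boldsymbol V)+nH(\tilde X|Y_2)-n\epsilon'\\
&\overset{(c)}{\ge}\sum_i\big[I(X_i;A_i,C_i|Y_{1,i})+I(C_i;Y_{1,i})-I(C_i;V_i)+H(\tilde X|Y_2)-\epsilon'\big]\\
&\overset{(d)}{=}\sum_i\big[I(X_i;A_i|C_i,Y_{1,i})+I(X_i;\tilde X_i,C_i|Y_{2,i})-\epsilon'\big].
\end{aligned}$$
Here (a) is Fano's inequality, with $\epsilon'\to0$ as $\epsilon\to0$. Steps (b) and (d) use the chain rule and the Markov chains through the source. Step (c) uses (5) and the Csiszár sum identity, as in [7, Lem. 1].

Absorb a uniform time index into $C$, apply the support lemma, and let $\epsilon\to0$ along a convergent subsequence. ∎

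## Appendix D: Proofs of Lemmas 8 and 9 and Example 1

### A. Lemma 8

For $w=a_1\cdots a_L$ and a point $x$, put $x_0=x$ and $x_i=\sigma_{a_i}x_{i-1}$. The *$w$-path from $x$* consists of the ports $(x_{i-1},a_i)$ and $(x_i,a_i^{-1})$ for $1\le i\le L$.

*Assertion (i).* Use the action from Lemma 2. For each $w$, colour the fixed points of $\sigma_w$ with $0$. Colour the other points with $1,2,3$ so that $x$ and $\sigma_wx$ differ. Let $c_i$ at $x_i$ be the colour of $x$. This defines a label at every point, and every $w$-path is a circuit. In each matching layer of $s$, the $n$ pairs belonging to $s$ are circuits. The total is $\zeta n$.

*Assertion (ii).* Layer $(w,4)$ has no circuits, since it contains no port of direction $a_1^{-1}$. Following pairs and strands shows that every circuit in the other layers of $w$ is a union of $w$-paths. The $w$-path from $x$ lies in at most one circuit, and if it lies in one, then $c_L(\sigma_wx)=c_0(x)$.

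Call $x$ *$w$-bad* if exactly one of the statements $\sigma_wx=x$ and $c_0(x)=0$ holds. Suppose that the path from $x$ lies in a circuit. If $c_0(x)\ne0$, then $c_L(\sigma_wx)=c_0(x)\ne c_L(x)$, so $\sigma_wx\ne x$ and $x$ is not $w$-bad. If $c_0(x)=0$ and $x$ is $w$-bad, then the circuit also contains the different path from $\sigma_wx$.

Share each circuit equally among its paths. Each path receives at most one, and a path from a $w$-bad point receives at most one half. Every failing point is $w$-bad for some $w$, and at least $\gamma n$ points fail. Summing over $w$ proves the assertion. ∎

### B. Lemma 9

Index the $n$ letters by many disjoint copies of the labelled action in Lemma 8(i). Let $\mathcal C$ be the set of slot sequences in which the two slots of every pair are equal. The two names in a pair occupy complementary positions. Hence $|\mathcal C|=2^{dhn}$, and each element is determined by its names.

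No $\sigma_s$ has a fixed point, so each letter of a uniform element of $\mathcal C$ is uniform. By the law of large numbers, for large $n$ some empirical distribution $P$ within total variation $\epsilon$ of uniform is shared by $2^{dhn}/\mathrm{poly}(n)$ elements of $\mathcal C$. At most $2^{2dhn}$ sequences have empirical distribution $P$, and permutations of the letters act transitively on them. A random choice therefore gives $2^{dhn}\mathrm{poly}(n)$ permuted copies of $\mathcal C$ that cover them all. This is Ahlswede's covering argument [22].

With high probability, the encoder can change $\boldsymbol Z$ in at most $2\epsilon n$ letters to obtain empirical distribution $P$. It sends as $M_1$ the index of a copy containing the changed sequence. Receiver 1 outputs the element of that copy with names $\boldsymbol Y$. It errs only at changed letters and their neighbours, so in at most $2(2d+1)\epsilon n$ letters.

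The second message contains $\boldsymbol G$. Receiver 2 knows the permuted labels and pairs from $M_1$. It chooses the unique probes that have names $\boldsymbol G$ and are equal on every pair. The encoder computes the bits (3) from these probes and the changed slots. Paired ports contribute equal terms, so the check bits on each circuit sum to zero. These $\zeta n$ relations involve disjoint sets of bits, and sending $(\kappa-\zeta)n$ bits suffices. Receiver 2 errs only at changed letters. Let $\epsilon\to0$. ∎

### C. Example 1

Achievability follows from the same covering argument, with $\mathcal C$ the set of sequences in which consecutive letters are paired as $(y,y'),(y',y)$.

For the lower bound, put $m=\lfloor2^{h/4}\rfloor$. By Hoeffding's inequality and the union bound, some $\Phi$ has a fraction $\frac12\pm o(1)$ of ones in every $m\times m$ submatrix.

If $R_1=h$ in (1), then $G$ is independent of $(Y,Y',C)$, and
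$$R_2\ge I(Y;C)+I(X;B|C)\ge h+I(Y;C)+I(Y,Y';Q,b|C,G).$$
We may assume that $I(Y;C)\le1$. The values of $Y$ with conditional probability above $2^{-h/2}$ given $C$ then have mean total mass $O(1/h)$. Whenever their mass is at most $1/2$, removing them makes the conditional law of $\{Y,Y'\}$ a mixture of uniform laws on $m$-sets, for large $h$. Under such a law, fewer than $2m$ columns of $\Phi$ have bias exceeding the $o(1)$ bound above, and these columns involve at most $4m$ values of $G$. Hence
$$\mathbb E\max_{q,b}\mathbb P\big[\Phi(\{Y,Y'\},\{G,q\})=b\,\big|\,C,G\big]\le\tfrac12+o(1).$$
A law supported on an event of probability $p$ has divergence at least $-\log p$ from the original law. Jensen's inequality now gives $I(Y,Y';Q,b|C,G)\ge1-o(1)$. ∎

## Appendix E: Proof of Lemma 10

In this appendix, $O(\cdot)$ hides a factor bounded by a fixed absolute power of $2(d+|\mathcal K|)$. The factor does not depend on $k$, $h$, $n$ or the two maps. We repeatedly use the fact that a set of size $O(n)$ has at most $2^{O(x^{2/3}n)}$ subsets of size $O(xn)$.

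Fix the two maps in the definition of $\omega_n$. We may assume that the probes always have the correct names. Write $Z_p$ and $Q_p$ for the slot and probe at port $p$. For a set $T$ of ports, let $Z_T$ be the tuple of its slots, and let $\lambda(T)$ be the sum of $\lambda$ over its directions.

### A. Reduction to Counting

Put $u=(\nu_j(Z_p))_{j,p}$ and $v=(\nu_j(Q_p))_{j,p}$. These are functions of $\boldsymbol Y$ and $\boldsymbol G$, respectively. They lie in $\mathbb F_2^D$, where $D=2dn\sum_jN_j$ and so $\alpha D=2d\eta hn$.

Split the values of $\boldsymbol G$ into *pieces* as follows. While the unused values have probability above $2^{-\kappa n}$, condition on those among them that give the most frequent label sequence. Choose an affine subspace $H$ maximising $\mathbb P[v\in H]\,2^{\alpha\,\mathrm{codim}H}$, and remove the values in this set with $v\in H$ as a piece.

By maximality, $v$ is $\alpha$-spread in $H$ given the piece, and the piece has conditional probability at least $2^{-\alpha D}$. By (2), its unconditional probability is at least $2^{-O(\eta hn)}$. Split the values of $\boldsymbol Y$ in the same way, using $u$ and no labels.

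From now on, condition on one piece of each kind. The labels are then fixed, and $u$ and $v$ are independent and $\alpha$-spread in affine spaces $u_0+U$ and $v_0+V$.

A *selection* is a tuple $(T_1,\dots,T_\ell)$ in which $T_j$ is a union of layer-$j$ strands. There are $2^{\kappa n}$ selections. Each has a bilinear form
$$\sum_j\beta_{j,T_j},\qquad\text{where}\quad \beta_{j,T}(u,v)=\sum_{p\in T}\langle u_{j,p},v_{j,p}\rangle.$$
All ranks below are taken on $U\times V$. Let $\mathcal F$ be the family of selections whose form has rank at most $hn$.

Expand the indicator of the $\kappa n$ equations (3) as an average of characters, one for each selection. By Lemma 3 and (2), each character outside $\mathcal F$ has expectation at most $2^{-\kappa n}$ in absolute value. The conditional probability of success is therefore at most $2^{-\kappa n}(|\mathcal F|+1)$. The values left outside the pieces add at most $2\cdot2^{-\kappa n}$. It suffices to prove
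$$\log|\mathcal F|\le(\zeta-\gamma/4)n.\tag{6}$$

Let $\mathcal F_j$ consist of the sets $T_j\oplus T_j'$ arising from two members of $\mathcal F$ that agree in all layers above $j$. Choosing the layers from the top down gives
$$|\mathcal F|\le\prod_j|\mathcal F_j|.\tag{7}$$
Rank is subadditive, the layers below $j$ contribute at most $2dn\sum_{i<j}N_i\le4d\eta N_jn$, and $h\le\eta N_j$. Hence
$$\operatorname{rank}\beta_{j,T}=O(\eta N_jn)\quad\text{if $T$ is a member of $\mathcal F_j$ or a sum of two members.}\tag{8}$$

### B. Entropy and Dimension

Let $U_{j,T}$ and $V_{j,T}$ be the projections of $U$ and $V$ onto the coordinates $(j,p)$ with $p\in T$. Define
$$e(T)=\frac{H(Z_T)}h-\lambda(T),\qquad \xi_j(T)=\frac{\dim U_{j,T}+\dim V_{j,T}}{N_j}-|T|.$$
Both functions are submodular. Adding one port changes $e$ by at most one.

**Lemma 13.** *For every set $T$, both $e(T)$ and $\xi_j(T)$ are at least $-O(\eta n)$. If $\xi_j(T)\le y$, where $y\ge\eta n$, then $e(T)\le O(y)$, and there is $J\subseteq T$ with $|J|=\lambda(T)\pm O(y)$ such that*
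$$\big||J\cap T'|-\lambda(T')\big|\le O(y)+\max\{e(T'),e(T\setminus T')\}\quad\text{for all }T'\subseteq T.\tag{9}$$
*The same holds for the probes, with $1-\lambda$ in place of $\lambda$ and a set $J'$ in place of $J$.*

*Proof:* The slots $Z_T$ contain $h\lambda(T)$ bits of $\boldsymbol Y$, and $\boldsymbol Y$ is uniform on a set of density at least $2^{-O(\eta hn)}$. Thus $e(T)\ge-O(\eta n)$.

Add the ports of $T$ one at a time. Let $J$ be the set of those that increase the dimension of the projection of $U$ in layer $j$ by more than $N_j-2h$. Given the earlier slots, a slot outside $J$ has at most $3N_j$ possible values, by (E). Using (2), we obtain
$$h\lambda(T)-O(\eta hn)\le H(Z_T)\le H(Z_J)+O(\eta hn)\le h|J|+O(\eta hn).\tag{10}$$
Therefore
$$\dim U_{j,T}/N_j\ge|J|-O(\eta n)\ge\lambda(T)-O(\eta n).$$
The same argument for the probes gives
$$\dim V_{j,T}/N_j\ge|J'|-O(\eta n)\ge|T|-\lambda(T)-O(\eta n).$$
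Adding these proves the lower bound on $\xi_j$. If $\xi_j(T)\le y$, both displays are tight to within $O(y)$. Then (10) gives $e(T)\le O(y)$ and $H(Z_J)\ge h|J|-O(hy)$. It follows that
$$|J\cap T'|-O(y)\le H(Z_{J\cap T'})/h\le\lambda(T')+e(T').$$
Apply this to $T'$ and to $T\setminus T'$ to obtain (9). ∎

By submodularity and the lower bounds, each of $f=e$ and $f=\xi_j$ satisfies
$$\max\{f(T\cup T'),f(T\cap T')\}\le f(T)+f(T')+O(\eta n).\tag{11}$$
The form $\beta_{j,T}$ is the inner product on $\mathbb F_2^{N_j|T|}$ restricted to $U_{j,T}\times V_{j,T}$. Its rank is therefore at least $N_j\xi_j(T)$.

Call a set a *combination* if it is built from members of $\mathcal F_j$ using $\cup,\cap,\setminus,\oplus$. Since $T\setminus T'=T\cap(T\oplus T')$, a combination is a union of intersections of the sets covered by (8). Thus (11) gives
$$\xi_j(T)\le O(\eta n)\quad\text{for every combination $T$ of at most seven members of }\mathcal F_j.\tag{12}$$

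### C. The Matching Layers

Let $j$ be a matching layer of $s$. The members of $\mathcal F_j$ are subsets of the $2n$ ports with direction $s^{\pm1}$. Build a union $T^*$ of members greedily, adding a member whenever it contributes more than $n/k^3$ new ports. At most $2k^3$ members are used, and every member has at most $n/k^3$ ports outside $T^*$.

Let $T$ be a combination of at most six members. Each of $T^*$, $T^*\cap T$ and $T^*\setminus T$ is a union of at most $2k^3$ sets covered by (12). By (11), each has $\xi_j\le O(n/k^3)$, and hence $e\le O(n/k^3)$. Take $J$ and $J'$ from Lemma 13 applied to $T^*$. Then $|J|+|J'|\le2n+O(n/k^3)$. Since $\lambda\ge\frac13$, (9) gives
$$|J\cap T|=\lambda(T)\pm O(n/k^3),\qquad |T|\le3|J\cap T|+O(n/k^3).\tag{13}$$

In particular, two members with the same intersection with $J$ differ in $O(n/k^3)$ ports. Each such intersection is therefore shared by at most $2^{O(n/k^2)}$ members. The same holds for $J'$, so
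$$\log|\mathcal F_j|\le\min\{|J|,|J'|\}+O(n/k^2)\le n+O(n/k^2).\tag{14}$$

### D. Recovering the Permutations

Suppose that (6) fails, and put $\theta=k^{-1/2}$. The path layers contribute $O(n)$ to the logarithm of (7). By (14), each generator $s$ has a matching layer $j$ with
$$\log|\mathcal F_j|\ge n-O(n/k).$$
For this layer, $|J|=n\pm O(n/k)$, and the intersections $T\cap J$ with $T\in\mathcal F_j$ have density at least $2^{-O(n/k)}$ among the subsets of $J$.

By McDiarmid's inequality, a uniform subset of $J$ has mean Hamming distance $O(\theta n)$ from this family. More than half of all subsets are therefore within $O(\theta n)$ of it, and every $I\subseteq J$ is a sum of two such subsets. So for each $I$ there is a sum $F(I)$ of two members of $\mathcal F_j$ with
$$|(F(I)\cap J)\oplus I|=O(\theta n).$$
By (13), all $I,I'\subseteq J$ satisfy
$$|F(I)\oplus F(I')\oplus F(I\oplus I')|=O(\theta n),\tag{15}$$
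$$|(F(I)\cap F(I'))\oplus F(I\cap I')|=O(\theta n).\tag{16}$$

We now apply the linearity test and then a test for conjunction, as in [23]. A Boolean function that violates additivity on a fraction $\epsilon$ of the pairs of inputs is within distance $\epsilon$ of a linear function [24]. Apply this to $I\mapsto\mathbf 1[p\in F(I)]$ for each port $p$ of direction $s^{\pm1}$. By (15), there are sets $J_p\subseteq J$ such that
$$\bar F(I)=\{p:|I\cap J_p|\text{ is odd}\}$$
is within $O(\theta n)$ of $F(I)$ on average over $I$. This bound then holds for every $I$: write $I=I'\oplus(I\oplus I')$, use (15), and average over $I'$. Hence (16) also holds for $\bar F$.

If $|J_p|\ge2$, the indicator of $p\in(\bar F(I)\cap\bar F(I'))\oplus\bar F(I\cap I')$ is a non-zero bilinear form in $(I,I')$. It equals one for at least a quarter of all $(I,I')$. So only $O(\theta n)$ ports have $|J_p|\ge2$.

Define disjoint *blocks* $B_q=\{p:J_p=\{q\}\}$ for $q\in J$. For every $I$, the union $B_I=\bigcup_{q\in I}B_q$ is within $O(\theta n)$ of $F(I)$. By (12), Lemma 13 and (13),
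$$e(B_I)\le O(\theta n),\qquad \lambda(B_I)=|I|\pm O(\theta n).\tag{17}$$

Apply (17) to $I=\{q:\lambda(B_q)>1\}$ and to $I=\{q:\lambda(B_q)<1\}$. Since $\lambda$ takes values in $\frac13\mathbb Z$, all but $O(\theta n)$ blocks have $\lambda(B_q)=1$. Such a block is either $\{(x,s),(x',s^{-1})\}$ or a set of three ports of direction $s$. At least $n-O(\theta n)$ of these blocks fit into $2n$ ports, so only $O(\theta n)$ are triples. The others define a partial injection $x\mapsto x'$. Extend it to a permutation $\sigma_s$.

Doing this for every generator gives an action on the $n$ letters. By (17) and (11),
$$e(E)\le O(\theta n)\quad\text{for every union $E$ of pairs of this action.}\tag{18}$$

### E. The Path Layers

Let $j$ be a path layer and $T\in\mathcal F_j$. Take $J\subseteq T$ from Lemma 13, using (12). If $E$ is a union of pairs, then so is its complement. By (11) and (18), both $e(T\cap E)$ and $e(T\setminus E)$ are at most $O(\theta n)$. Hence (9) gives
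$$|J\cap E|=\lambda(T\cap E)\pm O(\theta n).$$
Take for $E$ the union of the pairs $P$ with $|J\cap P|>\lambda(T\cap P)$, and then the union of those with the opposite inequality. This yields
$$\sum_{\text{pairs }P}\big||J\cap P|-\lambda(T\cap P)\big|=O(\theta n).$$
If $T$ contains exactly one port of $P$, then $P$ contributes at least $\frac13$ to the sum. Thus $T$ splits only $O(\theta n)$ pairs.

The members of $\mathcal F_j$ are unions of strands. If two of them split the same pairs, their sum is a union of circuits. Writing $z_j$ for the number of circuits in layer $j$, we obtain
$$\log|\mathcal F_j|\le z_j+O(\theta^{2/3}n).$$
Combining this with (7), (14) and Lemma 8(ii) gives
$$\log|\mathcal F|\le\big(\zeta-\gamma/2+O(k^{-1/3})\big)n.$$
Choose $k$ so that the $O(k^{-1/3})$ term is at most $\gamma/4$. A sufficiently large absolute power of $\lceil2(d+|\mathcal K|)/\gamma\rceil$ will do, so $k$ is computable. This contradicts the assumed failure of (6) and completes the proof. ∎
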